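\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Prof}{\mathbf{Prof}}
\newcommand{\Bim}{\mathbf{Bim}}
\newcommand{\MBim}{\mathbf{MBim}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\MCart}{\mathbf{MCart}}
\newcommand{\Fin}{[\Set,\Set]_f}

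\title{Distributive laws for Lawvere theories\\ via cartesian bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng defined distributive laws between Lawvere theories in four ways, and showed that each recovers the distributive laws between the associated finitary monads. We give a shorter proof, by showing that all the definitions take place in one monoidal category: that of bimodules over $\F\op$ which preserve products in their output variable. Finitary endofunctors are identified with these bimodules by density, Kleisli 1-cells by one use of the Yoneda lemma, and monoidal profunctors by the fact that such a bimodule has exactly one monoidal structure.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A finitary algebraic theory can be recorded either as a Lawvere theory \cite{lawvere} or as a finitary monad on $\Set$, and each record determines the other \cite{linton}. Monads come with a method for assembling a theory from simpler ones, namely Beck's distributive laws \cite{beck}; this is how rings are built from monoids and abelian groups.

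Cheng \cite{cheng} showed how to carry out this assembly on the Lawvere theories themselves. She gave four definitions of distributive law, using profunctors, factorisation systems, profunctors internal to monoids, and a Kleisli bicategory of profunctors. Her theorem says that all four agree with Beck's notion for the associated monads, and that the composite is always the Lawvere theory of the composite monad. Our purpose is to prove this theorem more simply. It appears, with its iterated version, as Theorem~\ref{main}.

The idea is to compare everything with a class of bimodules singled out by a \emph{property}. Call a bimodule \emph{cartesian} if an element with $m$ outputs is the same thing as $m$ elements with one output. We make three observations.
\begin{enumerate}
\item Cartesian bimodules compose as finitary functors do, because finite powers of a finitary functor are finitary.
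\item A monoidal structure on a cartesian bimodule is determined by the projections. Forgetting it therefore loses nothing.
\item The forgetful functor from the Kleisli bicategory is computed by a coend against a representable functor. Its values can therefore be read off, and they are the cartesian bimodules.
\end{enumerate}
The equivalences then follow formally, as does the existence of products in the composite.

The saving comes from the direction of the comparisons. In \cite{cheng} three functors are constructed \emph{out of} the finitary endofunctors. One is shown to be monoidal by way of a reduction of a coend over lists of finite sets. A second is shown to be full by a diagram chase, and inherits its monoidal structure from the first. The third requires sums to be constructed and checked against both actions and all natural transformations. In (2) and (3) we use instead the forgetful functors \emph{into} bimodules. These are monoidal from the outset, so we need only identify them as ordinary functors, which takes a few lines each.

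Observation (1) is not new. It rests on the classical substitution formula \cite{kp}, and the calculation occurs as a supplement at the end of \cite[Section~7]{cheng}. The resulting equivalence is a special case of work of Lucyshyn-Wright on enriched theories (see \cite[Theorem~10.5]{lw} and what follows it); Garner and Power \cite{gp} use a finite-limit analogue. These are the closest later treatments that we know of, and what we take from them bears only on the first of the four definitions. The passage between distributive laws and factorisations goes back to Beck, Rosebrugh and Wood \cite{rw}, and Lack \cite{lack}. A version for equational presentations was formulated by Pir\'og and Staton \cite{ps} and proved using term rewriting by Rosset, Zwart, Hansen and Endrullis \cite{rzhe}. We prove every comparison that we use. Beyond elementary category theory, we quote only the construction of composite monads and of the Kleisli bicategory, both of which are needed to state the theorem.

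Sections~\ref{s:lt} and~\ref{s:dl} contain standard material. Sections~\ref{s:prof}--\ref{s:kl} take the four definitions in turn, Section~\ref{s:comp} assembles the theorem, and Section~\ref{s:future} raises a further question.

\section{Lawvere theories}\label{s:lt}

We begin by fixing notation. Let $\F$ be the full subcategory of $\Set$ on the sets $n=\{1,\dots,n\}$ for $n\geq0$, and put $\J=\F\op$, so that $\J(n,m)=\Set(m,n)$. Addition is a strictly associative product on $\J$, and each $i\in m$ gives a projection $\pi_i\colon m\to1$.

\begin{definition}
A \textbf{Lawvere theory} is a category $A$ with an identity-on-objects functor $\J\to A$ that preserves finite products. Equivalently, the images of the $\pi_i$ exhibit each $m$ as the $m$th power of $1$.
\end{definition}

\begin{example}\label{LS}
A monad $S$ on $\Set$ has a Lawvere theory $\LL_S$ with $\LL_S(n,m)=\Set(m,Sn)$. The composite of $f\in\LL_S(n,k)$ and $g\in\LL_S(k,m)$ is $\mu\circ Sf\circ g$, and $u\in\J(n,m)$ is sent to $\eta\circ u$.
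\end{example}

A functor is \textbf{finitary} if it preserves filtered colimits. We write $\Fin$ for the category of finitary endofunctors of $\Set$, which is monoidal under composition.

\begin{lemma}\label{density}
For every finitary $H\colon\Set\to\Set$ and every set $X$, the map
\[
\int^{k\in\F}Hk\times\Set(k,X)\longrightarrow HX,\qquad [h,f]\longmapsto Hf(h)
\]
is a bijection. Moreover, restriction $\Fin\to[\F,\Set]$ is an equivalence.
\end{lemma}

\begin{proof}
The coend is the colimit of the sets $Hk$ over the category $\F/X$ of maps $k\to X$. This category is filtered, since it has finite colimits, and the colimit of the sets $k$ over it is $X$. This proves the first claim. For any $Y\colon\F\to\Set$, the functor $\int^kYk\times\Set(k,-)$ is a colimit of finitary functors, hence finitary, and it restricts to $Y$ by the Yoneda lemma. By the first claim, this construction is inverse to restriction.
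\end{proof}

\section{Distributive laws}\label{s:dl}

In this section we record two formal facts. A distributive law between monads on a 0-cell of a bicategory \cite{street} involves only the monoidal category of endo-1-cells of that 0-cell. We therefore work with monoids in a monoidal category $\cV$, suppressing its constraints and often writing its tensor as juxtaposition.

\begin{definition}
A \textbf{distributive law} of a monoid $A$ over a monoid $B$ is a morphism $\lambda\colon AB\to BA$ such that
\begin{align*}
\lambda\circ\eta^AB&=B\eta^A, & \lambda\circ\mu^AB&=B\mu^A\circ\lambda A\circ A\lambda,\\
\lambda\circ A\eta^B&=\eta^BA, & \lambda\circ A\mu^B&=\mu^BA\circ B\lambda\circ\lambda B.
\end{align*}
\end{definition}

Beck \cite{beck} showed that $BA$ is then a monoid, the \textbf{composite}, with unit $\eta^B\eta^A$ and multiplication $\mu^B\mu^A\circ B\lambda A$, and that $\eta^BA\colon A\to BA$ and $B\eta^A\colon B\to BA$ are monoid maps.

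A \textbf{distributive series} \cite{iterated} consists of monoids $A_1,\dots,A_r$ and distributive laws $\lambda_{ij}$ of $A_i$ over $A_j$ for $i>j$, such that for $i>j>k$
\[
\lambda_{jk}A_i\circ A_j\lambda_{ik}\circ\lambda_{ij}A_k
=A_k\lambda_{ij}\circ\lambda_{ik}A_j\circ A_i\lambda_{jk}.
\]
Its composite $A_1\cdots A_r$ is obtained by repeating Beck's construction.

\begin{lemma}\label{transport}
A full and faithful strong monoidal functor $W\colon\cV\to\cV'$ induces bijections between monoid structures on $A$ and on $WA$, and between distributive laws of $A$ over $B$ and of $WA$ over $WB$. The constraint $WB\otimes WA\cong W(BA)$ is an isomorphism of composite monoids. The same holds for distributive series.
\end{lemma}

\begin{proof}
In each case the data are morphisms between tensor products of the given objects, and $W$, conjugated by its constraints, is bijective on these. Both sides of every axiom, and the structure maps of the composite, are built from the data by composing and tensoring. So $W$ preserves the composite, and it preserves and reflects the axioms.
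\end{proof}

\begin{definition}
An \textbf{$(A,B)$-factorisation} is a monoid $C$ with monoid maps $i\colon A\to C$ and $j\colon B\to C$ such that $\mu^C\circ(j\otimes i)\colon BA\to C$ is invertible. An isomorphism of factorisations is a monoid isomorphism commuting with $i$ and $j$.
\end{definition}

The next lemma is essentially Beck's characterisation of composite monads.

\begin{lemma}\label{recognition}
Forming the composite is a bijection from distributive laws of $A$ over $B$ to isomorphism classes of $(A,B)$-factorisations.
\end{lemma}

\begin{proof}
Let $C$ be a factorisation. For a word $w$ in $A$ and $B$, define $e_w\colon w\to C$ by applying $i$ and $j$ to the letters and multiplying. Call $t\colon w\to w'$ \emph{compatible} if $e_{w'}\circ t=e_w$. Compatible maps are closed under composition and tensor, and include the units and multiplications of $A$ and $B$. As $e_{BA}$ is invertible, each word has exactly one compatible map to $BA$.

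Let $\lambda$ be the compatible map $AB\to BA$; it depends only on the isomorphism class of $C$. Each of the four axioms equates two compatible maps into $BA$, and so holds. The unit and multiplication of the composite, and its maps from $A$ and $B$, are compatible too. This says that $e_{BA}\colon BA\to C$ is an isomorphism of factorisations.

Conversely, if $C$ is the composite of a given law $\lambda$, the unit axioms give $e_{BA}=1$ and $e_{AB}=\lambda$. So $C$ is a factorisation, and the construction above returns $\lambda$.
\end{proof}

\section{Profunctors and cartesian bimodules}\label{s:prof}

We now describe the monoidal category in which the comparison will take place. As in \cite{cheng}, a 1-cell $C\to D$ of the bicategory $\Prof$ is a functor $D\op\times C\to\Set$, and $\Prof\op$ is obtained by reversing 1-cells. Put $\Bim=\Prof\op(\J,\J)$, and call its objects \textbf{bimodules}.

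Thus a bimodule is a functor $M\colon\J\op\times\J\to\Set$. We think of $f\in M(n,m)$ as an arrow $n\to m$, and write $vfu$ for the result of acting on it by arrows $u\colon n'\to n$ and $v\colon m\to m'$ of $\J$. The tensor product is
\[
(N\otimes M)(n,m)=\int^{k}N(k,m)\times M(n,k).
\]
Its elements are the classes $[g,f]$ of composable pairs under the equivalence relation generated by
\begin{equation}\label{slide}
(gu,f)\sim(g,uf)\qquad(u\text{ in }\J).
\end{equation}
The unit is the hom-functor of $\J$, and the unit constraints are the actions.

A monoid in $\Bim$ is a category with an identity-on-objects functor from $\J$. The multiplication is composition, the unit is the functor, and the unit laws say that $\J$ acts by composition through this functor. Monoid maps are functors under $\J$.

\begin{definition}[\textsc{prof}]\label{d:prof}
A distributive law between Lawvere theories is a distributive law between them as monoids in $\Bim$.
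\end{definition}

\begin{definition}
A bimodule $M$ is \textbf{cartesian} if the map
\begin{equation}\label{components}
M(n,m)\longrightarrow M(n,1)^m,\qquad f\longmapsto(\pi_if)_{i\in m}
\end{equation}
is bijective for all $n,m\geq0$. We write $\Cart$ for the full subcategory of cartesian bimodules.
\end{definition}

Comparing definitions, we see that \emph{Lawvere theories are exactly the cartesian monoids in $\Bim$}.

Any $X\colon\F\to\Set$ gives a cartesian bimodule $\bar X(n,m)=\Set(m,Xn)$, with $\bar X(-,1)\cong X$. The maps \eqref{components} form a bimodule map $M\to\overline{M(-,1)}$, natural in $M$ and invertible when $M$ is cartesian. So we have an equivalence
\begin{equation}\label{bar}
[\F,\Set]\xrightarrow{\ \simeq\ }\Cart,\qquad X\longmapsto\bar X.
\end{equation}

\begin{proposition}\label{p:phi}
The subcategory $\Cart$ contains the unit and is closed under $\otimes$. The formula $(\phi F)(n,m)=\Set(m,Fn)$ defines a monoidal equivalence $\phi\colon\Fin\to\Cart$, which sends a finitary monad $S$ to $\LL_S$.
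\end{proposition}

\begin{proof}
The functor $\phi$ is restriction followed by \eqref{bar}, so it is an equivalence, and $\phi(\mathrm{Id})$ is the unit of $\Bim$. For finitary $F$ and $G$, consider
\[
c\colon(\phi G\otimes\phi F)(n,m)=\int^k\Set(m,Gk)\times\Set(k,Fn)\longrightarrow\Set(m,GFn),
\qquad[g,f]\longmapsto Gf\circ g.
\]
This is the bijection of Lemma~\ref{density} for the set $Fn$ and the functor $\Set(m,G-)$, which is finitary because $m$ is finite. It is natural in $n$, $m$, $F$ and $G$. Hence $\phi G\otimes\phi F\cong\phi(GF)$, and $\Cart$ is closed under $\otimes$.

When $F$ or $G$ is the identity, $c$ is the action of $\J$. Both ways of applying $c$ to a triple $[h,g,f]$ in $\phi H\otimes\phi G\otimes\phi F$ give $HGf\circ Hg\circ h$. So $\phi$ is strong monoidal. For a monad $S$, the monoid $\phi S$ has multiplication $[g,f]\mapsto\mu\circ Sf\circ g$ and unit $u\mapsto\eta\circ u$, as in Example~\ref{LS}.
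\end{proof}

\begin{remark}\label{r:linton}
Taking monoids, we recover the equivalence between finitary monads and Lawvere theories. In particular every Lawvere theory is isomorphic to $\LL_S$ for a finitary monad $S$.
\end{remark}

\section{Factorisation systems}\label{s:fs}

The second definition starts from the composite category and asks for its arrows to factor.

\begin{definition}[\textsc{fs}]\label{d:fs}
Let $A$ and $B$ be Lawvere theories. A \textbf{factorisation system over $\J$} with classes $(A,B)$ is a category $C$ with identity-on-objects functors $i\colon A\to C$ and $j\colon B\to C$ that agree on $\J$, such that every arrow of $C$ has the form $j(b)\,i(a)$, uniquely up to zigzags in $\J$. One step of a zigzag, between $(b,a)$ and $(b',a')$, is an arrow $u$ of $\J$ with $a'=ua$ in $A$ and $b=b'u$ in $B$. An isomorphism of such systems is an isomorphism of categories commuting with $i$ and $j$.
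\end{definition}

\begin{proposition}\label{p:fs}
These factorisation systems are exactly the $(A,B)$-factorisations in $\Bim$.
\end{proposition}

\begin{proof}
The data say that $C$ is a monoid in $\Bim$ and that $i$ and $j$ are monoid maps. A step of a zigzag is an instance of \eqref{slide}. So existence and uniqueness of factorisations say respectively that the map $B\otimes A\to C$, $[b,a]\mapsto j(b)\,i(a)$, is surjective and injective.
\end{proof}

\begin{remark}
We do not assume that $C$ has products. Also, the definition in \cite{cheng} is phrased with subcategories $\J\subseteq A,B\subseteq C$, which presupposes that $\J\to A$ and $\J\to B$ are faithful. In that case the two phrasings agree, as we check in Remark~\ref{r:faithful}. Using functors lets us include the degenerate theories, in which $\pi_1=\pi_2\colon2\to1$.
\end{remark}

\section{Monoidal profunctors}\label{s:mon}

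The third definition uses the bicategory $\Prof(\Mon)\op$ of bimodules between categories internal to monoids, as Lack does for PROPs \cite{lack}. Write $\MBim$ for its monoidal category of endo-1-cells on $(\J,+,0)$.

An object of $\MBim$ is a bimodule $M$ with a \textbf{monoidal structure}. This is an associative operation
\[
\oplus\colon M(n,m)\times M(n',m')\longrightarrow M(n+n',m+m')
\]
with a unit $e\in M(0,0)$, such that
\begin{equation}\label{interchange}
(v+v')(f\oplus f')(u+u')=vfu\oplus v'f'u'.
\end{equation}
Morphisms are bimodule maps preserving $\oplus$ and $e$. The tensor product is the quotient of the monoid of composable pairs by the congruence that \eqref{slide} generates. By \eqref{interchange}, adding a fixed pair on either side of an instance of \eqref{slide} gives another instance, with $u+1$ or $1+u$ in place of $u$. So the equivalence relation generated by \eqref{slide} is already a congruence, and the forgetful functor $V\colon\MBim\to\Bim$ is strict monoidal.

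Let $\MCart\subseteq\MBim$ be the full subcategory of objects whose underlying bimodule is cartesian. It is a monoidal subcategory by Proposition~\ref{p:phi}.

\begin{proposition}\label{p:mon}
A cartesian bimodule has exactly one monoidal structure, and every bimodule map between cartesian bimodules preserves it. Thus $V\colon\MCart\to\Cart$ is an isomorphism of monoidal categories.
\end{proposition}

\begin{proof}
Write $p,p'$ for the two projections out of any binary sum in $\J$, and $!$ for any arrow to $0$, so that $p=1+{!}$. Let $M$ be cartesian. Then each $M(l,0)$ is a singleton, and an element $h\in M(l,m+m')$ is freely specified by its components $ph$ and $p'h$.

For any monoidal structure, $e$ must be the only element of $M(0,0)$. Since ${!}f'$ and $e{!}$ both lie in the singleton $M(n',0)$, equation \eqref{interchange} gives
\[
p(f\oplus f')=f\oplus{!}f'=f\oplus e{!}=(f\oplus e)(1+{!})=fp.
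\]
Symmetrically $p'(f\oplus f')=f'p'$. These equations determine $\oplus$, and show that bimodule maps preserve it.

Conversely, take the two equations as the definition of $\oplus$. Both bracketings of $f_1\oplus f_2\oplus f_3$ have components $f_1p_1$, $f_2p_2$, $f_3p_3$, where the $p_s$ are the projections out of a triple sum. The unit laws hold because the projections $m+0\to m$ and $0+m\to m$ are identities. Both sides of \eqref{interchange} have components $vfup$ and $v'f'u'p'$.
\end{proof}

In a Lawvere theory, then, $\oplus$ is the usual product of arrows, and with it the theory is a monoid in $\MCart$.

\begin{definition}[\textsc{profmon}]\label{d:mon}
A distributive law between Lawvere theories is a distributive law between them as monoids in $\MBim$.
\end{definition}

\begin{remark}
Cheng already observes that transformations are automatically monoidal in the presence of products \cite[Sections~5 and~7]{cheng}. The uniqueness of $\oplus$ lets us apply this to $A\otimes B$, $B\otimes A$ and longer words without computing their monoidal structures.
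\end{remark}

\section{The Kleisli bicategory}\label{s:kl}

The last definition uses a bicategory studied by Hyland, whose construction we recall. Let $\cF$ be the 2-monad for categories with strictly associative finite products. The objects of $\cF C$ are finite lists of objects of $C$, and
\[
\cF C\big((a_1,\dots,a_r),(b_1,\dots,b_s)\big)=\prod_{j\in s}\coprod_{i\in r}C(a_i,b_j).
\]
We have $\cF1=\J$, and the multiplication $\Sigma\colon\cF\J\to\J$ sends a list to its product in $\J$, that is, its sum.

This 2-monad extends to a pseudomonad on $\Prof$ (see \cite[Section~3]{hyland} and \cite{fghw}). It acts on a profunctor $P$ by the displayed formula with $P$ in place of $C(-,-)$, and its multiplication at $1$ is the profunctor $(n,\mathbf k)\mapsto\J(n,\Sigma\mathbf k)$. Let $\Prof_\cF$ be its Kleisli bicategory. Like any Kleisli bicategory, it has a forgetful pseudofunctor to its base, which applies $\cF$ to a 1-cell and then composes with the multiplication \cite[Section~2.2]{hyland}.

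The category of endo-1-cells of $1$ in $\Prof_\cF$ is $\Prof(1,\J)=[\F,\Set]$. On it, the forgetful pseudofunctor gives a strong monoidal functor
\[
U\colon\Prof_\cF\op(1,1)\longrightarrow\Bim,\qquad
(UX)(n,m)=\int^{\mathbf k\in\cF\J}\J(n,\Sigma\mathbf k)\times\cF X(\mathbf k,m),
\]
where $\cF X(\mathbf k,m)=(\coprod_iXk_i)^m$. We shall need no other information about Kleisli composition.

\begin{proposition}\label{p:kl}
There is a natural isomorphism $UX\cong\bar X$. Thus $U$ is a monoidal equivalence $\Prof_\cF\op(1,1)\to\Cart$.
\end{proposition}

\begin{proof}
Since $\Sigma\mathbf k$ is the product of the $k_i$, we have
\[
\J(n,\Sigma\mathbf k)\cong\prod_i\J(n,k_i)=\cF\J\big((n),\mathbf k\big),
\]
naturally in $n$ and $\mathbf k$, where $(n)$ is the list with one entry. The Yoneda lemma now gives
\[
(UX)(n,m)\cong\cF X\big((n),m\big)=(Xn)^m,
\]
naturally in $n$, $m$ and $X$. So $U$ is isomorphic to the equivalence \eqref{bar}, and we already know that it is strong monoidal.
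\end{proof}

\begin{remark}
The formula for $UX$ is the key proposition of \cite[Section~6]{cheng}, where it is obtained by analysing cocones. Our argument uses the familiar fact that a product structure is right adjoint to the unit of $\cF$; compare \cite{kock}.
\end{remark}

By Lemma~\ref{transport}, monads on $1$ in $\Prof_\cF\op$ correspond under $U$ to Lawvere theories, with the theory $A$ corresponding to a monad structure on $A(-,1)$. This is the identification used in \cite{hyland,cheng}.

\begin{definition}[\textsc{kleisli}]\label{d:kl}
A distributive law between Lawvere theories is a distributive law between the corresponding monoids in $\Prof_\cF\op(1,1)$.
\end{definition}

\section{Comparison}\label{s:comp}

We can now prove Cheng's theorem. By Remark~\ref{r:linton}, its hypothesis covers every pair of Lawvere theories.

\begin{theorem}\label{main}
Let $A$ and $B$ be the Lawvere theories of finitary monads $S$ and $T$ on $\Set$. There are canonical bijections between:
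\begin{itemize}
\item[(a)] distributive laws of $S$ over $T$;
\item[(b)] distributive laws of $A$ over $B$ in $\Prof\op$ (Definition~\ref{d:prof});
\item[(c)] isomorphism classes of factorisation systems over $\F\op$ with classes $(A,B)$ (Definition~\ref{d:fs});
\item[(d)] distributive laws of $A$ over $B$ in $\Prof(\Mon)\op$ (Definition~\ref{d:mon});
\item[(e)] distributive laws of $A$ over $B$ in $\Prof_\cF\op$ (Definition~\ref{d:kl}).
\end{itemize}
In each of (b)--(e) the composite is a Lawvere theory, isomorphic to the theory $\LL_{TS}$ of the corresponding composite monad. The bijections between (a), (b), (d) and (e) extend to distributive series of any length, and again respect composites.
\end{theorem}

\begin{proof}
Propositions~\ref{p:phi}, \ref{p:mon} and~\ref{p:kl} give full and faithful strong monoidal functors
\[
\begin{tikzcd}
& \Prof_\cF\op(1,1)\arrow[d,"U","\simeq"'] & \\
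{\Fin}\arrow[r,"\phi","\simeq"'] & \Cart\arrow[r,hook] & \Bim\\
& \MCart\arrow[u,"V"',"\cong"]\arrow[r,hook] & \MBim.
\end{tikzcd}
\]
Under these, all the presentations of a given Lawvere theory correspond to the same monoid in $\Cart$, up to the specified isomorphisms. By Lemma~\ref{transport}, each of (a), (b), (d) and (e) is in bijection with the distributive laws of $A$ over $B$ in $\Cart$, compatibly with composites, and likewise for series. Every composite is thus a monoid in $\Cart$, which is to say a Lawvere theory, and in the binary case it is $\phi(TS)=\LL_{TS}$. Finally, Lemma~\ref{recognition} and Proposition~\ref{p:fs} give the bijection between (b) and (c), and identify the category $C$ with the composite $B\otimes A$.
\end{proof}

\begin{remark}
The bijection is explicit. Under the isomorphisms $c$, the law $A\otimes B\to B\otimes A$ corresponding to $\lambda\colon ST\to TS$ is
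\[
\lambda_n\circ-\colon\Set(m,STn)\longrightarrow\Set(m,TSn).
\]
The other two comparison functors of \cite{cheng}, called $\psi$ and $\theta$ there, are recovered up to isomorphism as $V^{-1}\phi$ and $U^{-1}\phi$. So both are monoidal, full and faithful, and $\theta$ is an equivalence.
\end{remark}

\begin{remark}\label{r:faithful}
Suppose that $\J\to A$ and $\J\to B$ are faithful. We check that $i$ and $j$ are then faithful in every factorisation system, so that (c) may be read in terms of subcategories.

The units of $S$ and $T$ are injective at the set $2$. By naturality they are injective at every set, since maps to $2$ separate points. By the theorem we may take $C=\LL_{TS}$, with $i$ and $j$ given by composition with $\eta^T_{Sn}$ and $T\eta^S_n$. It remains to see that $T$ preserves any injection $s\colon X\to Y$. This is trivial if $TX$ is empty. Otherwise, extend $\eta^T_X$ along $s$ to a map $r\colon Y\to TX$; then $\mu^T_X\circ Tr$ is a retraction of $Ts$.
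\end{remark}

\section{Future work}\label{s:future}

The argument separates two roles of finite sets. Proposition~\ref{p:phi} uses their density, and has an enriched form for more general arities \cite{lw}. Propositions~\ref{p:mon} and~\ref{p:kl} use the fact that addition is a product in $\J$. It would be interesting to know which enriched systems of arities admit counterparts of these two propositions, and hence of the whole of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{beck} J.~Beck. Distributive laws. In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Mathematics 80, pages 119--140. Springer, 1969.

\bibitem{iterated} E.~Cheng. Iterated distributive laws. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 150:459--487, 2011.

\bibitem{cheng} E.~Cheng. Distributive laws for Lawvere theories. \emph{Compositionality}, 2(1), 2020. arXiv:1112.3076.

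\bibitem{fghw} M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel. Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures. \emph{Selecta Mathematica}, 24:2791--2830, 2018. arXiv:1612.03678.

\bibitem{gp} R.~Garner and J.~Power. An enriched view on the extended finitary monad--Lawvere theory correspondence. \emph{Logical Methods in Computer Science}, 14(1:16), 2018. arXiv:1707.08694.

\bibitem{hyland} J.~M.~E. Hyland. Elements of a theory of algebraic theories. \emph{Theoretical Computer Science}, 546:132--144, 2014. arXiv:1311.7642.

\bibitem{kp} G.~M. Kelly and A.~J. Power. Adjunctions whose counits are coequalizers, and presentations of finitary enriched monads. \emph{Journal of Pure and Applied Algebra}, 89:163--179, 1993.

\bibitem{kock} A.~Kock. Monads for which structures are adjoint to units. \emph{Journal of Pure and Applied Algebra}, 104:41--59, 1995.

\bibitem{lack} S.~Lack. Composing PROPs. \emph{Theory and Applications of Categories}, 13(9):147--163, 2004.

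\bibitem{lawvere} F.~W. Lawvere. \emph{Functorial semantics of algebraic theories}. PhD thesis, Columbia University, 1963.

\bibitem{linton} F.~E.~J. Linton. Some aspects of equational categories. In \emph{Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)}, pages 84--94. Springer, 1966.

\bibitem{lw} R.~B.~B. Lucyshyn-Wright. Enriched algebraic theories and monads for a system of arities. \emph{Theory and Applications of Categories}, 31:101--137, 2016. arXiv:1511.02920.

\bibitem{ps} M.~Pir\'og and S.~Staton. Backtracking with cut via a distributive law and left-zero monoids. \emph{Journal of Functional Programming}, 27:e17, 2017.

\bibitem{rw} R.~Rosebrugh and R.~J. Wood. Distributive laws and factorization. \emph{Journal of Pure and Applied Algebra}, 175:327--353, 2002.

\bibitem{rzhe} A.~Rosset, M.~Zwart, H.~H. Hansen and J.~Endrullis. Correspondence between composite theories and distributive laws. arXiv:2404.00581, 2024.

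\bibitem{street} R.~Street. The formal theory of monads. \emph{Journal of Pure and Applied Algebra}, 2:149--168, 1972.

\end{thebibliography}

\end{document}
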